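\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Distributed Half-Integral Matching via an Alternating Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dahal and Suomela proved that a distributed algorithm that finds a \emph{maximal fractional matching} in $o(\log^* n)$ rounds in graphs of maximum degree $\Delta$ needs denominators as large as $2^{\lfloor\Delta/2\rfloor}$, and that this denominator suffices. We give a short proof of both directions. The lower bound takes place in a single grid: we apply Ramsey's theorem once and evaluate \emph{one alternating sum} in two ways. It needs no simulation between models of computing and no gap theorem. The upper bound is a pass over the port numbers followed by greedy steps. A variant of the algorithm runs in the optimal $O(\Delta)$ rounds, which answers the main open question of Dahal and Suomela.
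\end{abstract}

\section{Introduction}

In graphs of maximum degree $\Delta$, the number of rounds needed to find a maximal fractional matching does not grow with the number of nodes $n$ \cite{AFPRSU,AS}. The price is paid in the denominators. Dahal and Suomela \cite{DS} determined this price exactly: it is $2^{\lfloor\Delta/2\rfloor}$. In this work we give a simpler proof of their result, in which the exponent appears as the dimension of a grid.

\subsection{Fractional values avoid symmetry breaking}

A \emph{fractional matching} of a graph $G=(V,E)$ is a function $x\colon E\to[0,1]$ such that the \emph{load} $x[v]=\sum_{e\ni v}x(e)$ of each node is at most $1$. A node of load $1$ is \emph{saturated}, and $x$ is \emph{maximal} if every edge has a saturated endpoint.

With values in $\{0,1\}$ this is the maximal matching problem. It can be solved in $O(\Delta+\log^* n)$ rounds \cite{PR}, and $\Omega(\log^* n)$ rounds are needed even in cycles, because adjacent edges have to behave differently \cite{Linial}. With arbitrary values this obstacle disappears: $O(\Delta)$ rounds are sufficient \cite{AS}, and $o(\Delta)$ rounds are not \cite{GHS}.

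\subsection{How large do the denominators have to be?}

{\AA}strand et al.\ \cite{AFPRSU} gave an $O(\Delta^2)$-round algorithm with denominator $2^{\Delta-1}$. Dahal and Suomela \cite{DS} reduced the denominator to $2^{\lfloor\Delta/2\rfloor}$, using $O(\Delta^3)$ rounds, and proved a matching lower bound. We are not aware of any other proof of their result. Recent lower bounds for $\frac1k$-integral matchings \cite{BDO} concern a different regime, in which the degree grows.

The lower bound of \cite{DS} has three layers. First, an induction builds a sequence of graphs with self-loops, each chosen according to the output on the previous one; this defeats constant-time algorithms in anonymous networks. Second, two simulations from \cite{GHS}, based on a homogeneous order of an infinite tree and on Ramsey's theorem, extend the bound to networks with identifiers. Third, the gap theorem for trees \cite{GRB}, proved by round elimination, extends it from constant time to $o(\log^* n)$. The upper bound of \cite{DS} is an induction on $\Delta$ that alternates between two reductions, one of which calls an algorithm from \cite{AFPRSU}.

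\subsection{Contributions}

We give new proofs of the two main theorems of \cite{DS}.

\begin{theorem}[Upper bound]\label{thm:upper}
Let $d\ge0$ and $\Delta=2d+1$. In graphs of maximum degree $\Delta$, a maximal fractional matching whose values are multiples of $2^{-d}$ can be found in $5\Delta^3$ rounds.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $d\ge0$ and $\Delta=2d+2$. No $o(\log^* n)$-round algorithm finds, in all graphs of maximum degree $\Delta$, a maximal fractional matching whose values are of the form $a/b$ with integers $0\le a\le2^d$ and $1\le b\le2^d$.
\end{theorem}

For $d=1$, this says that maximal \emph{half-integral} matchings can be found in constant time for $\Delta=3$ but not for $\Delta=4$. The only external result in our proofs of these theorems is the classical bound on Ramsey numbers.

One more paragraph improves the running time, as asked for in \cite[Section~5]{DS}. The new bound is optimal by \cite{GHS}.

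\begin{theorem}[Linear time]\label{thm:linear}
In graphs of maximum degree $\Delta$, a maximal fractional matching whose values are multiples of $2^{-\lfloor\Delta/2\rfloor}$ can be found in $O(\Delta)$ rounds.
\end{theorem}

\subsection{Key new ideas}

The lower bound rests on an identity in the $D$-dimensional grid, where $\Delta=2D$. Suppose that the output does not change when we step across any of the $D$ central hyperplanes. We add up the loads in one orthant with alternating signs, doubling the coefficient of a node once for each central hyperplane on which it does not lie. All edges cancel. On the other hand, each node either lies on a central hyperplane, and is then saturated, or has a coefficient divisible by $2^D$. This forces a factor $2^D$ into the common denominator.

In the upper bound, each node is labeled by the way its ports are wired to the ports of its neighbors. Between equally labeled nodes, edges use pairs of ports that this wiring exchanges. A node has at most $\lfloor\Delta/2\rfloor$ such pairs, and each costs one division by two.

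The other ingredients come from earlier work:
\begin{itemize}
\item That powers of two are the obstruction is the insight of \cite{DS}. That adjacent nodes with the same output must be saturated is used in \cite{GHS,DS}.
\item Ramsey's theorem is a standard way of making identifiers useless \cite{NS,CP}. Building the identifiers of a grid from one number per coordinate, in order to reach $o(\log^* n)$, is an idea of Grunau, Rozho\v{n}, and Brandt \cite{GRB}.
\item The plan of either saturating an edge or giving its endpoints different labels, and then finishing greedily on stars, is due to {\AA}strand and Suomela \cite{AS}. Edges are grouped by pairs of port numbers already in \cite{DS}.
\end{itemize}

\section{Preliminaries}

\subsection{Model of computing}

As in \cite{DS}, we consider deterministic algorithms in the LOCAL model \cite{Linial}. Nodes have unique identifiers from a range of polynomial size that includes $[n]=\{1,\dots,n\}$, and they may know $n$ and $\Delta$. Each node $v$ refers to its edges by \emph{port numbers} $1,\dots,\deg(v)$. In one round, all nodes exchange messages with their neighbors. At the end, each node outputs the value of the edge at each of its ports.

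The output of $v$ after $T$ rounds is determined by $n$ and the \emph{view} of $v$: the subgraph induced by the nodes within distance $T$ of $v$, together with their identifiers, degrees, and port numbers. Our algorithms use only the port numbers and $\Delta$.

\subsection{Ramsey numbers}

A \emph{$k$-set} is a set with $k$ elements. We use Ramsey's theorem in the following quantitative form.

\begin{theorem}[Erd\H{o}s and Rado {\cite[Theorem~1]{ER}}]\label{thm:ramsey}
There is an absolute constant $C$ such that the following holds whenever $k,c\ge2$ and $\log^* N\ge C(k+\log^* c)$. For every coloring of the $k$-sets in $[N]$ with $c$ colors, there is a $(k+1)$-set $Z\subseteq[N]$ such that all $k$-sets in $Z$ have the same color.
\end{theorem}

The bound in \cite{ER} is written as a power tower of $O(k)$ numbers, each at most $c^k$. The $\log^*$ of such a tower is $O(k+\log^* c)$.

\section{Lower bound result}

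In this section we prove \cref{thm:lower}. Fix positive integers $D$ and $q$. The grid $G_m$ has node set $\{-m,\dots,m\}^D$, and its edges are the pairs of nodes $\{u,u+e_i\}$, where $e_1,\dots,e_D$ are the unit vectors. Its maximum degree is $2D$. We write $x(u,v)$ for $x(\{u,v\})$.

\subsection{High-level plan}

\begin{definition}[flat matchings]
A fractional matching $x$ of $G_m$, $m\ge1$, is \emph{flat} if for every direction $i\in[D]$ and every node $v$ with $v_i=0$,
\[
    x[v]=1 \qquad\text{and}\qquad x(v-e_i,v)=x(v,v+e_i).
\]
\end{definition}

A fast algorithm can be forced to output a flat matching, and flat matchings need large denominators:

\begin{lemma}\label{lem:flat}
Suppose that an $o(\log^* n)$-round algorithm finds a maximal fractional matching whose values are multiples of $1/q$ in all graphs of maximum degree $2D$. Then some $G_m$ has a flat fractional matching whose values are multiples of $1/q$.
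\end{lemma}

\begin{lemma}\label{lem:sum}
If $G_m$ has a flat fractional matching whose values are multiples of $1/q$, then $2^D$ divides $q$.
\end{lemma}

To deduce \cref{thm:lower}, take $D=d+1$ and $q=\lcm(1,2,\dots,2^d)$. All permitted values are multiples of $1/q$, but $2^{d+1}$ does not divide $q$.

\subsection{Proof of Lemma \ref{lem:flat}}

Let $n$ be sufficiently large, and let $T$ be the running time of the algorithm on $n$-node graphs. Put
\[
    m=T+2,\qquad L=2m+1,\qquad k=DL,\qquad N=\lfloor\log_2 n\rfloor .
\]
Then $k\le N$ and $N^D\le n$, so we may regard the tuples in $[N]^D$ as distinct identifiers in $[n]$.

\paragraph{Inputs.}
Each node of $G_m$ numbers the edges that it has in the order of their directions $+e_1,-e_1,\dots,+e_D,-e_D$. Given a $k$-set $A\subseteq[N]$, list it in increasing order and cut the list into $D$ blocks of length $L$. Write block $i$ as $a^i_{-m}<\dots<a^i_m$, and give node $v$ the identifier
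\[
    \bigl(a^1_{v_1},\dots,a^D_{v_D}\bigr).
\]
These identifiers are distinct. Add isolated nodes with the unused identifiers of $[n]$ to get an $n$-node input. Let $x_A$ be the maximal fractional matching of $G_m$ that the algorithm outputs on this input.

\paragraph{Many inputs with the same output.}
Color each $k$-set $A$ by $x_A$. There are at most $c=(q+1)^{DL^D}$ colors, and
\[
    k+\log^* c=O(T+1)=o(\log^* n),\qquad\text{while}\qquad \log^* N\ge\log^* n-O(1).
\]
By \cref{thm:ramsey}, there is a set $Z=\{z_0<z_1<\dots<z_k\}$ such that $x_A$ is the same matching $x$ for all $k$-sets $A\subseteq Z$.

\paragraph{The output is flat.}
Fix a direction $i$, and let $A=Z\setminus\{z_{iL}\}$ and $A'=Z\setminus\{z_{(i-1)L}\}$. These sets have the same blocks except for block $i$, which is
\[
    z_{(i-1)L},\dots,z_{iL-1}\ \text{ in }A
    \qquad\text{and}\qquad
    z_{(i-1)L+1},\dots,z_{iL}\ \text{ in }A'.
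\]
So whenever $u_i<m$, the identifier of $u$ under $A'$ is the identifier of $u+e_i$ under $A$.

Let $v_i=0$. If $u$ is within distance $T$ of $v$, then the $i$th coordinates of both $u$ and $u+e_i$ lie strictly between $-m$ and $m$, so these two nodes have edges in the same directions. Hence translation by $e_i$ maps the view of $v$ under $A'$ onto the view of $v+e_i$ under $A$. As $x_{A'}=x_A=x$, the nodes $v$ and $v+e_i$ have the same value of $x$ in every direction.

For the direction $-e_i$ this gives $x(v-e_i,v)=x(v,v+e_i)$. Summing over all directions gives $x[v]=x[v+e_i]$. One of these two adjacent nodes is saturated, so $x[v]=1$. \qed

\subsection{Proof of Lemma \ref{lem:sum}}

Let $x$ be the flat matching, and let $y=qx$, which is integer-valued. Define
\[
    w(t)=\begin{cases}2(-1)^t&\text{if }t<0,\\ 1&\text{if }t=0,\\ 0&\text{if }t>0,\end{cases}
    \qquad\qquad
    W(v)=\prod_{i=1}^D w(v_i).
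\]
Thus $w$ is the sequence $\dots,2,-2,2,-2,1,0,0,\dots$. We evaluate $S=\sum_v W(v)\,y[v]$ in two ways.

\paragraph{Summing over edges.}
The coefficient of $y(u,u+e_i)$ in $S$ is
\[
    W(u)+W(u+e_i)=\bigl(w(u_i)+w(u_i+1)\bigr)\prod_{j\ne i}w(u_j).
\]
The first factor is $-1$ if $u_i=-1$, it is $1$ if $u_i=0$, and it vanishes otherwise. By flatness,
\[
    S=\sum_{i=1}^D\ \sum_{v:\,v_i=0}W(v)\bigl(y(v,v+e_i)-y(v-e_i,v)\bigr)=0.
\]

\paragraph{Summing over nodes.}
If some coordinate of $v$ is zero, then $y[v]=q$ by flatness. Otherwise all $D$ factors of $W(v)$ are even. In both cases $W(v)\,y[v]\equiv W(v)\,q\pmod{2^D}$, and therefore
\[
    0=S\equiv q\sum_v W(v)=q\Bigl(\sum_{t=-m}^m w(t)\Bigr)^{D}\pmod{2^D}.
\]
The sum in parentheses is odd, since $w(0)$ is its only odd term. Hence $2^D$ divides $q$. \qed

\medskip
This completes the proof of \cref{thm:lower}.

\paragraph{Connected inputs.}
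Isolated nodes are not essential. We can instead arrange the extra nodes in a path, attach it to a new port of the corner $(m,\dots,m)$, and let $x_A$ be the output on the grid edges. If $v_i=0$, then this corner is at distance more than $T$ from both $v$ and $v+e_i$, so the same proof applies.

\section{Upper bound result}

We now prove \cref{thm:upper,thm:linear}. For $\Delta=1$, give every edge the value $1$. From here on, let $\Delta\ge2$ be arbitrary and let $d=\lfloor\Delta/2\rfloor$.

The algorithm starts from $x=0$ and only ever increases values. The \emph{residual} of a node is $r(v)=1-x[v]$. An edge is \emph{done} if it has a saturated endpoint; it then remains done. We first deal with the edges whose endpoints we fail to tell apart.

\begin{lemma}\label{lem:labels}
In $\Delta+1$ rounds we can compute a fractional matching whose values are multiples of $2^{-d}$, and a $2\Delta^2$-bit label for each node, such that every edge whose endpoints have equal labels is done.
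\end{lemma}

\begin{proof}
In the first round, each node $v$ learns the map $\pi_v$ that sends each of its ports to the port number at the other end of that edge. This map is the initial label of $v$. Then, for $i=1,\dots,\Delta$, we perform the following step, which takes one round:
\begin{enumerate}
\item Select every edge whose endpoints have equal labels and whose smaller port number is $i$.
\item Give a selected edge with port numbers $i\le j$ the value $r$ if $i=j$, and $r/2$ if $i<j$. Here $r$ is the common residual of its endpoints before this step.
\item Each node $v$ appends to its label the set $P_i(v)$ of its ports whose edges were selected.
\end{enumerate}
A final label consists of a subset of $[\Delta]^2$ and $\Delta$ subsets of $[\Delta]$, so it fits in $2\Delta^2$ bits.

\emph{Feasibility.} We show by induction that the residual of a node is nonnegative and determined by its label, so that item~2 is well defined. Initially all residuals are $1$. The endpoints of a selected edge with port numbers $i\le j$ have the same map $\pi$, and hence $\pi(i)=j$ and $\pi(j)=i$. So if $v$ has a selected edge, then $P_i(v)$ is contained in $Q=\{i,\pi_v(i)\}$, and each selected edge at $v$ gets the value $r(v)/|Q|$. Thus $r(v)$ is multiplied by $1-|P_i(v)|/|Q|$, which is nonnegative and determined by the new label. If $v$ has no selected edge, $r(v)$ does not change.

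\emph{Denominators.} A division by two takes place at $v$ only in a step $i$ for which $\pi_v$ exchanges $i$ with a larger port number. The exchanged pairs are disjoint, so there are at most $d$ such steps. Hence all values are multiples of $2^{-d}$.

\emph{Equal labels.} Consider an edge with port numbers $i\le j$ whose endpoints end up with equal labels. Their labels were then equal throughout, so the edge was selected in step $i$. The set $P_i$ contains $i$ at one endpoint and $j$ at the other, and it is the same at both. So $P_i=\{i,j\}=Q$, and both residuals became $0$.
\end{proof}

The remaining edges need no further divisions. We handle them with the following greedy step.

\begin{lemma}\label{lem:greedy}
Let $p$ be a port number, and let $U$ be a set of nodes such that each node knows whether it is in $U$. In two rounds we can increase $x$, keeping it a fractional matching whose values are multiples of $2^{-d}$, so that every edge that leads from port $p$ of a node in $U$ to a node outside $U$ is done.
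\end{lemma}

\begin{proof}
Each $u\in U$ that has a port $p$ sends $r(u)$ through it. Each $v\notin U$ goes through its messages in port order. For a message from $u$, it increases $x(u,v)$ by $\min\{r(u),r(v)\}$ and updates $r(v)$. In the second round it reports the increases. At most one edge is increased at each $u\in U$, so the residual that $u$ sent is still correct when it is used. Thus each of these edges gets a saturated endpoint, and no load exceeds $1$. All increases are multiples of $2^{-d}$.
\end{proof}

\begin{proof}[Proof of \cref{thm:upper}]
Apply \cref{lem:labels}. Then, for each of the $2\Delta^2$ bit positions and each $p\in[\Delta]$, apply \cref{lem:greedy} with $U$ the set of nodes whose label has a $0$ in that position. If the endpoints of an edge have different labels, then in some position one has a $0$ and the other a $1$, so one of these applications makes the edge done. All other edges were done already. The number of rounds is $\Delta+1+4\Delta^3\le5\Delta^3$.
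\end{proof}

For linear time we shorten the labels before the greedy steps, in the manner of \cite{PR,AS}.

\begin{proof}[Proof of \cref{thm:linear}]
Apply \cref{lem:labels}, and let neighbors exchange their labels. For each $p\in[\Delta]$, call the neighbor at port $p$ of $u$ the \emph{$p$-parent} of $u$ if its label differs from that of $u$. For each $p$ in parallel, take the labels as colors and run the Cole--Vishkin reduction \cite{CV}. In one round, each node replaces its color by the first position in which it differs from the color of its $p$-parent, together with its own bit in that position; a node without a $p$-parent uses the first position. A node and its $p$-parent still have different colors, and the length drops from $B$ bits to $\lceil\log_2B\rceil+1$ bits. After $O(\log^*\Delta)$ rounds, each node $u$ has a $3$-bit color $c_p(u)$.

Now apply \cref{lem:greedy} for each $p$ and each of the eight colors $a$, with $U=\{u:c_p(u)=a\}$. This takes $16\Delta$ rounds. Every edge whose endpoints have different labels joins a node to its $p$-parent for some $p$, so all edges are done.
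\end{proof}

\section{Conclusions}

The denominator $2^{\lfloor\Delta/2\rfloor}$ is forced by one linear identity in a grid, and it can be achieved in the optimal $O(\Delta)$ rounds. Our hard instances contain cycles. The longer argument of \cite{DS} shows, beyond \cref{thm:lower}, that the lower bound persists when the inputs are restricted to trees, and we do not reprove that refinement. It would be interesting to know whether it has an equally direct proof.

\begin{thebibliography}{99}

\bibitem{AFPRSU}
Matti {\AA}strand, Patrik Flor\'een, Valentin Polishchuk, Joel Rybicki, Jukka Suomela, and Jara Uitto.
A local 2-approximation algorithm for the vertex cover problem.
In \emph{Proc.\ DISC 2009}, pages 191--205.

\bibitem{AS}
Matti {\AA}strand and Jukka Suomela.
Fast distributed approximation algorithms for vertex cover and set cover in anonymous networks.
In \emph{Proc.\ SPAA 2010}, pages 294--302.

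\bibitem{BDO}
Alkida Balliu, Francesco d'Amore, and Dennis Olivetti.
Distributed lower bounds via automatic self-reduction.
arXiv:2609.34753, 2026.

\bibitem{CP}
Yi-Jun Chang and Seth Pettie.
A time hierarchy theorem for the LOCAL model.
\emph{SIAM J. Comput.}, 48(1):33--69, 2019.

\bibitem{CV}
Richard Cole and Uzi Vishkin.
Deterministic coin tossing with applications to optimal parallel list ranking.
\emph{Information and Control}, 70(1):32--53, 1986.

\bibitem{DS}
Sameep Dahal and Jukka Suomela.
Distributed half-integral matching and beyond.
\emph{Theoret. Comput. Sci.}, 982:114278, 2024. arXiv:2303.05250.

\bibitem{ER}
Paul Erd\H{o}s and Richard Rado.
Combinatorial theorems on classifications of subsets of a given set.
\emph{Proc. London Math. Soc.} (3), 2:417--439, 1952.

\bibitem{GHS}
Mika G\"o\"os, Juho Hirvonen, and Jukka Suomela.
Linear-in-$\Delta$ lower bounds in the LOCAL model.
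\emph{Distributed Comput.}, 30(5):325--338, 2017.

\bibitem{GRB}
Christoph Grunau, V\'aclav Rozho\v{n}, and Sebastian Brandt.
The landscape of distributed complexities on trees and beyond.
In \emph{Proc.\ PODC 2022}, pages 37--47. arXiv:2202.04724.

\bibitem{Linial}
Nathan Linial.
Locality in distributed graph algorithms.
\emph{SIAM J. Comput.}, 21(1):193--201, 1992.

\bibitem{NS}
Moni Naor and Larry Stockmeyer.
What can be computed locally?
\emph{SIAM J. Comput.}, 24(6):1259--1277, 1995.

\bibitem{PR}
Alessandro Panconesi and Romeo Rizzi.
Some simple distributed algorithms for sparse networks.
\emph{Distributed Comput.}, 14(2):97--100, 2001.

\end{thebibliography}

\end{document}
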